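# Time Delay Induced Death of Coupled Limit Cycle Circuits Is Global

Claude

*Autonomous unpublished manuscript*

**Abstract.** The death islands observed in two delay coupled electronic oscillators [Phys. Rev. Lett. **85**, 3381 (2000)] were explained by a linear stability analysis. We prove that, for the full nonlinear circuit equations, these islands and their boundaries are exactly the parameters at which the origin is globally asymptotically stable. The result holds for every even damping with a strict global minimum at zero voltage, and no parameter is assumed small. The same islands give global death on every undirected network and are exact on every bipartite one. The transition at their boundaries is continuous, and the response to injected currents obeys a bound independent of the network. On arbitrary undirected networks, linear stability implies global death whenever the coupling is strong or the delay is short, with explicit thresholds.

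---

Self-sustained oscillators can silence one another when they are coupled. This effect, amplitude death, occurs in electronic, optical and chemical systems [1]. With instantaneous diffusive coupling it requires a spread of natural frequencies [2]. Ramana Reddy, Sen and Johnston showed that a time delay removes this requirement [3]. They then observed the predicted *death islands* in two identical nonlinear circuits and computed their boundaries from the linearized equations [4]. Later work has described the Hopf bifurcations at these boundaries [5] and the linear islands of networks [6]. Such local results do not decide whether an oscillation that is already running will stop. A stable equilibrium can coexist with hidden oscillations [7], and other couplings of van der Pol oscillators produce an abrupt and hysteretic death [8].

In this Letter we show that neither happens in the circuit model of Ref. [4]. The closest earlier result known to us is that of Atay [9]. He used averaging to obtain death from a prescribed ball of initial states, for sufficiently weak nonlinearity and coupling. For the present pair his condition reads $K(1-|\cos\omega\tau|)>a$, in the notation below. We remove the small parameter and the restriction on initial states, and we reach the exact boundary of every island. In control theory this is a problem of Kalman type. It has a positive answer for certain plants placed in series with a delay [10], while a third order counterexample has been reported [11]. Those results do not cover our circuits, where the delay closes an internal loop around an unstable resonator. We use the multiplier method of O'Shea, Zames and Falb [12]. The new ingredient is an explicit multiplier that works throughout all the islands.

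The system consists of $N$ circuits with voltages obeying

$$\ddot V_i+g_i(V_i)\dot V_i+\omega^2V_i=K\Big[\sum_jP_{ij}\dot V_j(t-\tau)-\dot V_i\Big],\tag{1}$$

where $K,\omega,\tau>0$. Here $P_{ij}=W_{ij}/d_i$, with $W_{ij}=W_{ji}\ge0$ and $d_i=\sum_jW_{ij}>0$. We scale $W$ so that $\sum_i d_i=1$, and write $x\cdot y=\sum_id_ix_iy_i$ and $|x|^2=x\cdot x$. Then $P$ is self-adjoint and its eigenvalues $\mu$ lie in $[-1,1]$. They include $1$, and also $-1$ if the network is bipartite. The dampings are $C^1$, may differ between circuits, and satisfy

$$g_i(0)=-a<0,\qquad g_i(V)=g_i(-V)>-a\quad(V\ne0).\tag{2}$$

We call $a$ the gain. The model of Ref. [4] is the bipartite case $N=2$, with the fitted damping $g=(-95+66V^2+32200V^4)\,\mathrm{s}^{-1}$. This satisfies (2), as does the van der Pol damping.

The function $\phi_i(V)=\int_0^V[g_i(x)+a]\,dx$ is odd and strictly increasing. One integration of (1) gives the current balance

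$$\dot V+(K-a)V+\omega^2q-KPV(t-\tau)+\phi(V)=f,\qquad \dot q=V,\tag{3}$$

with $f=0$. We also allow a continuous injected current $f(t)$. Since $V\cdot\phi(V)\ge0$, Gronwall's inequality for $|V|^2+\omega^2|q|^2$ on successive delay intervals shows that solutions exist for all $t>0$. The characteristic function of the mode $\mu$ is $\Delta_\mu(s)=sY_\mu(s)$, where

$$Y_\mu=Z-u,\qquad Z=s+\frac{\omega^2}{s}+K-a,\qquad u=K\mu e^{-s\tau}.\tag{4}$$

A mode is *stable* if $\Delta_\mu$ has no zero with $\mathrm{Re}\,s\ge0$. For $2K>a$, put $\theta=\cos^{-1}(1-a/K)$, $A=\sqrt{2aK-a^2}=K\sin\theta$ and $\nu_\pm=\sqrt{\omega^2+A^2/4}\pm A/2$. The curves found in Ref. [4] are

$$\tau_1(n)=\frac{(n-1)\pi+\theta}{\nu_-},\qquad \tau_2(n)=\frac{n\pi-\theta}{\nu_+},\qquad n=1,2,\dots\tag{5}$$

The $n$th *closed island* is the set $\tau_1(n)\le\tau\le\tau_2(n)$. The *open island* is defined by strict inequalities. By *global death* we mean that the origin of (1) is Lyapunov stable and that $V,\dot V\to0$ for every initial history. We write $x_{\rm rms}^2=\limsup_{T\to\infty}T^{-1}\int_0^T|x|^2dt$. Our results are the following.

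**(I)** *In every closed island, global death occurs for every network and all dampings satisfying (2). Outside the closed islands the origin is unstable for the pair and for every bipartite network.*

**(II)** *Suppose that $(K,\tau)$ lies in a closed island computed with a gain $a_0>0$ in place of $a$. If $a<a_0$, every solution of (3) satisfies*

$$V_{\rm rms}\le\frac{19\,f_{\rm rms}}{a_0-a}.\tag{6}$$

*If $a>a_0$, $f=0$ and $g_i(V)\ge-a+\gamma V^2$ with $\gamma>0$, every solution satisfies*

$$V_{\rm rms}^2\le\frac{57\,(a-a_0)}{\gamma}.\tag{7}$$

**(III)** *On any network whose modes are all stable, global death occurs if $K>20a$ or $a\tau<1/7$. If $K>100a$ or $a\tau<1/26$, the dampings need not be even.*

For example, at the experimental values $K=1000\,\mathrm{s}^{-1}$ and $\omega=837\,\mathrm{s}^{-1}$, the primary island extends from about $0.68$ to $2.51$ ms. In the model, the death recorded at $\tau=2$ ms [4] is therefore reached from every initial state.

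We begin the proofs with the standard root count, since the nonlinear argument needs two bounds that follow from it. On the axis $s=i\nu$ we have $Z=K-a+iX$, where

$$X=\nu-\omega^2/\nu,\qquad X'=dX/d\nu=1+\omega^2/\nu^2 .$$

As $\tau$ grows from zero, the number of unstable roots changes only through crossings of this axis [13]. For $\mu=\pm1$ a crossing requires $|Z|=K$, that is, $X^2=2aK-a^2$. If $2K<a$ there is none, and both modes keep the two unstable roots that they have at $\tau=0$. By continuity the same holds at $2K=a$ for a mode without imaginary roots, and at least one of the two modes is of that kind.

If $2K>a$, the mode $\mu=1$ has two unstable roots at $\tau=0$ and the mode $\mu=-1$ has none. Crossings occur at $\nu_-$ when $\tau=\tau_1(n)$ and at $\nu_+$ when $\tau=\tau_2(n)$. They are simple, with $\mathrm{Re}(ds/d\tau)^{-1}=XX'/(\nu K^2)$ and $X(\nu_\pm)=\pm A$. The two modes therefore have $2(1-n_1+n_2)$ unstable roots in total, where $n_1$ counts the $\tau_1(n)\le\tau$ and $n_2$ counts the $\tau_2(n)<\tau$. This number cannot be negative, so it vanishes exactly on the closed islands. The principle of linearized instability [13] gives the second half of (I). In an open island both modes are stable, because a crossing there would produce unstable roots on one side of it.

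In an island, $A\tau=(\nu_+-\nu_-)\tau\le\pi-2\theta$, so $\theta<\pi/2$. Let $y=\tan(\theta/2)=a/A$. Then $\pi-2\theta\le4\tan(\pi/4-\theta/2)=4(1-y)/(1+y)$, and hence $a\tau\le4y(1-y)/(1+y)\le12-8\sqrt2$. The same root count for $\mu=1$ alone has $2\pi$ in place of $\pi$ in (5). It shows that stability of this mode requires $2K>a$ and $A\tau<2\pi$. In terms of $b=2a/\tau$, the two bounds give

$$b>2.9\,a^2\ \ \text{in every island},\qquad b>aA/\pi\ \ \text{if the mode }\mu=1\text{ is stable}.\tag{8}$$

A direct energy estimate fails because $\mathrm{Re}\,Y_{\pm1}(i\nu)$ is negative in infinitely many frequency bands. We compensate with a *multiplier* $M=1-\hat h$, where $h$ is real and $\hat h(\nu)=\int h(t)e^{-i\nu t}dt$. It must satisfy

$$\|h\|_1\le\rho<1,\qquad \mathrm{Re}\big[\overline{M}\,Y_\mu(i\nu)\big]\ge0\quad\text{for all }\nu\ne0.\tag{9}$$

To find it, we first turn linear stability into a pointwise inequality. For a stable mode, the function

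$$\Theta(s)=\frac{e^{-s\tau}\Delta_\mu(-s)}{\Delta_\mu(s)}=\frac{e^{-s\tau}[s^2-(K-a)s+\omega^2]+K\mu s}{\Delta_\mu(s)}$$

is analytic in $\mathrm{Re}\,s\ge0$. It has modulus one on the axis, and $\limsup|\Theta|\le1$ at infinity in this half plane. The maximum principle gives $|\Theta|\le1$ there. Differentiating $\log|\Theta|$ in the direction normal to the axis yields $\tau+2\,\mathrm{Re}(\Delta_\mu'/\Delta_\mu)\ge0$. This is the classical monotone phase property of Hermite, Biehler and Pontryagin [14]. On the axis, $\mathrm{Re}(\Delta_\mu'/\Delta_\mu)=\mathrm{Re}[(X'+\tau u)/Y_\mu]$. Multiplying by $a|Y_\mu|^2/\tau$, we obtain

$$bX'\,\mathrm{Re}\,Y_\mu+a\big(|Z|^2-|u|^2\big)\ge0.\tag{10}$$

For $\mu=1$, multiplication by $\nu^2$ and the limit $\nu\to0$ also give $\omega^2\ge b$.

Now define $R=(X+ia)^2+bX'$. Direct expansion shows that

$$\mathrm{Re}\big[(X-ia)^2Z\big]=K(X^2+a^2)+a\big(|Z|^2-K^2\big).$$

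Combining this with (10) and $|(X-ia)^2u|=(X^2+a^2)|u|$, we find for every stable mode that

$$\mathrm{Re}\big[\overline R\,Y_\mu\big]\ge(K-|u|)\big[X^2+a^2-a(K+|u|)\big]\ge(K-|u|)(X^2-A^2).\tag{11}$$

The right side vanishes for $\mu=\pm1$. Thus $R$ has the phase required by (9), for both modes and throughout every open island.

It remains to realize this phase by a kernel of norm less than one. Choose $\kappa\in(2b/5,\,b/2)$ such that

$$\omega^2(b-2\kappa)=\kappa^2\Big(1-\frac{a^2}{b+2\kappa}\Big).$$

Such a root exists: the left side is larger at $2b/5$ because $\omega^2\ge b$, and it is smaller at $b/2$ by (8). Set $\lambda=\sqrt{b+2\kappa}$, $z=\kappa/\lambda$ and $D_\pm(s)=s^2+\omega^2+(\lambda\pm a)(s+z)$. Then

$$\begin{aligned}D_-(s)D_+(-s)&=(s^2-as+\omega^2+\kappa)^2-(\lambda s-az)^2\\&=(s^2-as+\omega^2)^2+b(\omega^2-s^2),\end{aligned}$$

which equals $\nu^2R$ at $s=i\nu$. Consequently

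$$M=\frac{D_-}{D_+}=1-\frac{2a(s+z)}{D_+(s)}\tag{12}$$

equals $\nu^2R/|D_+|^2$ on the axis and has the phase of $R$.

Write $D_+=(s+\sigma)^2+\beta^2$, where $\sigma=(\lambda+a)/2$ and $\beta^2=\omega^2-\sigma(\sigma-2z)$. The range of $\kappa$ gives $9b/5<\lambda^2<2b$ and $2\lambda/9<z<\lambda/4$. Using (8) and $\omega^2\ge b$, we get in turn

$$\lambda>2.28\,a,\quad \sigma>1.64\,a,\quad \frac\lambda2<\sigma<\frac{3\lambda}4,\quad 0<\sigma-2z<\frac{11\lambda}{36},\quad \beta^2>\frac{\lambda^2}{4}.$$

The kernel of (12) vanishes for $t<0$, and for $t>0$ it is

$$h(t)=2ae^{-\sigma t}\Big[\cos\beta t-\frac{\sigma-z}{\beta}\sin\beta t\Big].$$

The Cauchy–Schwarz inequality and an elementary integration give

$$\|h\|_1^2\le\frac1\sigma\int_0^\infty e^{\sigma t}h^2dt=\frac{2a^2}{\sigma^2}\Big[1+\frac{(\sigma-2z)^2}{\sigma^2+4\beta^2}\Big]<\frac{2\times1.075}{1.64^2}<0.81.\tag{13}$$

Hence (9) holds for $\mu=\pm1$ in every open island, with the uniform constant $\rho=0.9$.

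Result (III) needs a second multiplier, because the mode $\mu=-1$ may be absent from the network and unstable. Put

$$m=\max(X^2,A^2),\qquad Q=m-a^2+bX',\qquad \xi=\frac{2aX}{Q},\qquad M=1+i\xi.\tag{14}$$

If $a\tau<1/7$, then $b>14a^2$. If $K>20a$, then $A>6.24\,a$, and (8) gives $b>1.98\,a^2$. In both cases $B^2=3b/4-a^2$ is positive, and so is $Q$.

For $|X|\ge A$ we have $QM=R$, and (11) applies. For $|X|\le A$ we have $QM=bX'+2aZ$. There $Q\,\mathrm{Re}[\overline MY_\mu]$ equals the left side of (10) plus $a|Y_\mu|^2$. The phase condition in (9) thus holds for every stable mode.

The function $\xi(\nu)$ is odd and locally Lipschitz, and the kernel with $\hat h=-i\xi$ is real and odd. Carlson's inequality [15] states that $\|h\|_1^2\le\|\hat h\|_2\|\hat h'\|_2$. Here it gives

$$\|h\|_1^2\le8a^2\sqrt{I_0I_1},\qquad I_0=\int_0^\infty\frac{\xi^2}{4a^2}d\nu,\qquad I_1=\int_0^\infty\frac{\xi'^2}{4a^2}d\nu.\tag{15}$$

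With $p=\omega^2/\nu^2$, differentiation for $\nu>0$ gives, almost everywhere,

$$\xi'=\frac{2aX'}{Q}\Big(1-\frac{S}{Q}\Big),\qquad S=2X^2\,\mathbf 1_{|X|>A}+\frac{2bp(p-1)}{1+p}.$$

For $X<0$ we have $p>1$ and $0\le S\le2Q$. For $X>0$ we have $-bX'/4\le S\le2Q$, because $8p(1-p)\le(1+p)^2$. Using $1+x\le1/(1-x)$ for $0\le x<1$, we conclude that for all $\nu>0$

$$\frac{|\xi|}{2a}\le\frac{|X|}{m+B^2},\qquad \frac{|\xi'|}{2a}\le\frac{X'}{Q-bX'/4}\le\frac{X'}{m+B^2X'}.\tag{16}$$

For $X<0$, where $X'>2$ and $|\xi'|\le2aX'/Q$, the last bound also holds with $b-a^2/2$ in place of $B^2$. To integrate these bounds we use $d\nu=dX/X'$. We also use $\int_0^\infty F(X)\,d\nu=\int_0^\infty F(x)\,dx$ for even $F$, which holds because $d\nu/dX-1/2$ is odd in $X$.

For short delays we use $m\ge X^2$, which gives $I_0\le\pi/(4B)$. The quantity $X'/(X^2+B^2X')^2$ is at most $(X^2+B^2)^{-2}$ for $|X|\le B$, since $X'\ge1$. It is at most $1/(4B^2X^2)$ elsewhere. Hence $I_1\le(1+\pi/4)/B^3$ and

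$$\|h\|_1^2<9.48\,a^2/B^2.\tag{17}$$

This is below $1$ if $a\tau<1/7$, and below $1/4$ if $a\tau<1/26$.

For strong coupling, (16) gives $I_0\le4/(3A)$. As an integral over $X$, $I_1$ has integrand at most $2/m^2$ for $X>0$ and at most $1/[4m(b-a^2/2)]$ for $X<0$. Together with (8), this gives

$$\|h\|_1^2\le8a^2\left[\frac4{3A}\left(\frac8{3A^3}+\frac1{2A(aA/\pi-a^2/2)}\right)\right]^{1/2}.\tag{18}$$

The right side decreases with $A$. It is below $0.95$ if $K>20a$, and below $1/4$ if $K>100a$, where $A>14.1\,a$. Thus (9) holds in all the cases of (III).

When the norm is below $1/2$, the kernel can be made nonnegative without changing the phase. Call the odd kernel just obtained $k$. The map $j\mapsto|k-j*k|$ is a contraction on even $L^1$ functions. Its fixed point has $\|j\|_1\le\|k\|_1/(1-\|k\|_1)<1$. Then $h=j+k-j*k$ is nonnegative, with $\|h\|_1=\int j<1$. Moreover $1-\hat h=(1-\hat j)(1-\hat k)$, and $1-\hat j$ is real and positive. So this $h$ also satisfies (9).

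We now pass from (9) to the nonlinear dynamics, using the inequality and factorization of Ref. [12]. Let the multiplier be constructed for a gain $a_0$, and let

$$\mathcal Yv=\dot v+(K-a_0)v+\omega^2\!\int_0^tv\,dt'-KPv(t-\tau).$$

The series $\log M=-\sum_{n\ge1}\hat h^n/n$ is the transform of a real $L^1$ kernel. Splitting that kernel at $t=0$ gives $M=M_+\overline{M_-}$, where $M_\pm$ and their inverses are each the identity plus a causal $L^1$ convolution. For the multiplier (12), $M_+=M$ and $M_-=1$. Define

$$[v,w]_T=\int_0^T(M_+v)\cdot(M_-w)\,dt .$$

Let $v$ be $C^1$ and vanish for $t\le0$. Let $\psi$ act componentwise through odd, nondecreasing $C^1$ functions. We claim that for every $T>0$

$$[v,\mathcal Yv]_T\ge0,\qquad [v,\psi(v)]_T\ge(1-\rho)\int_0^Tv\cdot\psi(v)\,dt.\tag{19}$$

For the first inequality, expand $v$ in orthonormal eigenvectors of $P$. In a stable mode satisfying (9), put $w=\mathcal Yv$ and $w^T=M_-^{-1}(\mathbf 1_{[0,T]}M_-w)$. The filter $1/Y_\mu$ is causal and bounded, and $w^T=w$ up to time $T$. Parseval's identity gives

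$$[v,w]_T=\frac1{2\pi}\int\mathrm{Re}(M/Y_\mu)\,|\widehat{w^T}|^2\,d\nu\ge0 .$$

This settles the setting of (III). In an open island it proves the scalar inequality for $\mu=\pm1$. That inequality is affine in $\mu$, so it holds on $[-1,1]$ and hence for every network.

For the second inequality, let $\Psi_i(x)=\int_0^x\psi_i$. Convexity and evenness give $\psi_i(x)(x\mp x')\ge\Psi_i(x)-\Psi_i(x')$. For a bounded, square integrable signal $x(t)$, integration over all time yields

$$\pm\int\psi(x(t))\cdot x(t-t')\,dt\le\int x\cdot\psi(x)\,dt\quad\text{for every }t'.$$

Hence $\int Mx\cdot\psi(x)\ge(1-\rho)\int x\cdot\psi(x)$. Take $x=M_+^{-1}(\mathbf 1_{[0,T]}M_+v)$, which equals $v$ up to time $T$. By causality the left side is $[v,\psi(v)]_T$, and the claim follows because $x\cdot\psi(x)\ge0$. If $h\ge0$, only the upper signs are used, and oddness can be replaced by $\psi(0)=0$.

The inequalities (19) extend to closed islands. Lowering $a_0$ decreases $\theta$ and $A$, so it strictly decreases $\tau_1(n)$ and increases $\tau_2(n)$. A point of a closed island therefore lies in the open island for every smaller gain. As that gain rises to $a_0$, a subsequence of the explicit kernels of (12) converges on bounded time intervals. The limit is causal, has $\|h\|_1\le0.9$, and satisfies (19) for each fixed $v$ and $T$.

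Consider any solution of (3). Let $\chi$ be a smooth function that vanishes for $t\le\tau/2$ and equals one for $t\ge\tau$. Put $v=d(\chi q)/dt$. Then $v=V$ for $t\ge\tau$, and

$$\mathcal Yv+\phi(v)+(a_0-a)v=f+r,\tag{20}$$

where $r$ is supported in $[0,2\tau]$. When $f=0$, the functions $v$ and $r$ on this interval tend uniformly to zero with the initial data. For $a\le a_0$, we apply (19) with $\psi(v)=\phi(v)+(a_0-a)v$ and obtain

$$(1-\rho)\int_0^T\big[v\cdot\phi(v)+(a_0-a)|v|^2\big]dt\le[v,f+r]_T.\tag{21}$$

For (I), take $f=0$ and $a_0=a$. Since $M_-=1$, the right side of (21) is constant for $T\ge2\tau$. For (III), take $f=0$ and $a_0$ slightly larger than $a$, which preserves stability and the strict hypotheses. Let $\|\cdot\|_T$ be the $L^2$ norm on $[0,T]$. The right side of (21) is at most a constant times $\|v\|_T\|r\|_2$. This bounds $\|v\|_T$, and then the whole left side, independently of $T$. In both cases

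$$J=\int_\tau^\infty V\cdot\phi(V)\,dt<\infty,$$

and $J$ tends to zero with the initial data.

For every $\delta>0$ there is a constant $c_\delta$ with $|x|+|\phi_i(x)|\le\delta+c_\delta\,x\phi_i(x)$ for all $x$. It follows that

$$\eta(t)=\sum_i\int_{t-\tau}^{t+2\pi/\omega}\big(|V_i|+|\phi_i(V_i)|\big)\,dt'$$

tends to zero as $t\to\infty$, and that $\sup_{t\ge2\tau}\eta$ tends to zero with $J$. On $[t,t+2\pi/\omega]$, Eq. (3) reads $\ddot q_i+\omega^2q_i=F_i$ with $\int|F_i|=O(\eta(t))$. On that interval $V_i$ therefore differs by $O(\eta(t))$ from a sinusoid of amplitude $E_i=[V_i(t)^2+\omega^2q_i(t)^2]^{1/2}$. The modulus of this sinusoid has integral $4E_i/\omega$, whereas $\int|V_i|\le\eta(t)$. Thus $E_i=O(\eta(t))$, with a constant independent of the solution. This gives Lyapunov stability and $V,q\to0$, and then $\dot V\to0$ by (3). Results (I) and (III) are proved.

For (II) we have $\rho=0.9$ and $|[v,w]_T|\le1.9\,\|v\|_T\|w\|_T$. If $a<a_0$, Eq. (21) gives $(a_0-a)\|v\|_T\le19\,\|f+r\|_T$, which implies (6). If $a>a_0$ and $f=0$, we apply (19) to (20) with $\psi=\phi$. Since $x\phi_i(x)\ge\gamma x^4/3$, Jensen's inequality yields

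$$\frac{\gamma}{30}\left(\frac{\|v\|_T^2}{T}\right)^2\le1.9\,(a-a_0)\frac{\|v\|_T^2}{T}+O(1/T),$$

which implies (7).

A boundary point of an island has a neighbourhood inside the open island of any smaller gain $a_0$. By (7), the rms amplitude of *every* solution tends to zero as the boundary is approached from outside. The bound applies to the fitted damping of Ref. [4], so within that model the sharp drop of the signal at an island boundary is continuous.

In conclusion, the linear death islands of the delay coupled circuit pair, including all higher order islands and their boundaries, are its exact regions of global death. No periodic, quasiperiodic or chaotic oscillation survives in them, however strong the nonlinearity. The coexisting in-phase and anti-phase states of the model must therefore all lie outside the islands. The islands are also precisely the parameters that guarantee global death when nothing is known about the network except that it is undirected.

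Some questions remain. A network that is not bipartite can be linearly stable outside the islands (5). Result (III) covers these additional regions except when both $K\le20a$ and $a\tau\ge1/7$, and we have not settled that range. Asymmetric damping is covered only under the stronger conditions in (III). Unequal frequencies or delays would require a replacement for (10). On the experimental side, (I) could be tested by applying large voltage pulses just inside an island boundary. The bound (6) could be tested with the noise sources proposed in Ref. [4].

---

[1] G. Saxena, A. Prasad, and R. Ramaswamy, Phys. Rep. **521**, 205 (2012); W. Zou, D. V. Senthilkumar, M. Zhan, and J. Kurths, Phys. Rep. **931**, 1 (2021).

[2] D. G. Aronson, G. B. Ermentrout, and N. Kopell, Physica D **41**, 403 (1990).

[3] D. V. Ramana Reddy, A. Sen, and G. L. Johnston, Phys. Rev. Lett. **80**, 5109 (1998); Physica D **129**, 15 (1999).

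[4] D. V. Ramana Reddy, A. Sen, and G. L. Johnston, Phys. Rev. Lett. **85**, 3381 (2000).

[5] Y. Song, Nonlinear Dyn. **63**, 223 (2011).

[6] R. Dodla, A. Sen, and G. L. Johnston, Phys. Rev. E **69**, 056217 (2004); S. R. Huddy and J. Sun, Phys. Rev. E **93**, 052209 (2016).

[7] G. A. Leonov and N. V. Kuznetsov, Int. J. Bifurcation Chaos **23**, 1330002 (2013).

[8] U. K. Verma, A. Sharma, N. K. Kamal, J. Kurths, and M. D. Shrimali, Sci. Rep. **7**, 7936 (2017).

[9] F. M. Atay, Physica D **183**, 1 (2003); arXiv:nlin/0401033.

[10] J. Zhang, H. Tugal, J. Carrasco, and W. P. Heath, IEEE Control Syst. Lett. **2**, 411 (2018); J. Zhang, W. P. Heath, and J. Carrasco, "Kalman conjecture for resonant second-order systems with time delay," in *Proceedings of the 57th IEEE Conference on Decision and Control* (2018).

[11] W. P. Heath, J. Carrasco, and J. Zhang, "Phase limitations of multipliers at harmonics," arXiv:2109.00744.

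[12] R. P. O'Shea, IEEE Trans. Autom. Control **12**, 725 (1967); G. Zames and P. L. Falb, SIAM J. Control **6**, 89 (1968).

[13] K. L. Cooke and Z. Grossman, J. Math. Anal. Appl. **86**, 592 (1982); J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, New York, 1993).

[14] L. S. Pontryagin, Amer. Math. Soc. Transl. Ser. 2, **1**, 95 (1955).

[15] F. Carlson, Ark. Mat. Astr. Fys. **25B**, No. 1 (1934). The form used here follows from the Cauchy–Schwarz inequality with weight $\ell^2+t^2$, Parseval's identity, and minimization over $\ell$.
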